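# Optimal Offline and Random-Order Contention Resolution for a Knapsack

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the optimal selectability of contention resolution schemes for a knapsack constraint in two models. Offline it is $(1-e^{-2})/2\approx0.432$. In random order it is $(e-1)/(2e-1)\approx0.387$. In both models the optimum was previously known only to lie between $1/3$ and $(1-e^{-2})/2$. Both results allow random item sizes. The proofs build on an idea of Yoshinaga and Kawase: bound the loss of a scheme by the number of restarts of a next-fit packing process.

## 1. Introduction

There are $n$ agents. Each independently draws a type from a known finite distribution. The type of agent $i$ determines the size $s_i\in[0,1]$ of its item, and
$$\sum_i \mathbb E[s_i]\le1 .$$
A *contention resolution scheme* is a randomized rule that accepts a set of agents of total size at most $1$. It is *$c$-selectable* if every agent, conditioned on each of its types, is accepted with probability at least $c$.

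An inactive agent is modelled by size $0$. The classical setting [3], in which agent $i$ has a fixed size and is active with probability $x_i$, is therefore a special case.

An *offline* scheme sees all types before deciding. A *random-order* scheme sees the agents and their types one at a time, in uniformly random order, and decides irrevocably on each arrival.

### Previous results

Knapsack schemes were introduced offline by Chekuri, Vondrák and Zenklusen [3], online by Feldman, Svensson and Zenklusen [5], and in random order by Adamczyk and Włodarczyk [1].

Jiang, Ma and Zhang [8] showed that the optimum for adversarial order is $1/(3+e^{-2})\approx0.319$. They also showed that even an offline scheme cannot beat $(1-e^{-2})/2$.

Ma, MacRury and Stein [10] obtained $1/3$ when the arrival order is a known order or its reverse with equal probability. They record $1/3$ and $(1-e^{-2})/2$ as the best known lower and upper bounds for both the offline and the random-order model.

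Recently Goemans and Pan [6] obtained the tight offline constant $1/2$ under a stronger hypothesis: the activation probabilities lie in the *integer hull* of the knapsack. That result does not determine the constants for the standard relaxation considered here.

### New results

We close both gaps.

**Theorem 1.** Every instance has an offline scheme with selectability $c_{\rm off}=(1-e^{-2})/2$. No larger constant is possible.

**Theorem 2.** Every instance has a random-order scheme with selectability $c_{\rm ro}=(e-1)/(2e-1)$. No larger constant is possible, even if the random order is revealed in advance.

In Theorem 1 the guarantee is new and the impossibility is from [8]. In Theorem 2 both directions are new. It follows that the adversarial-order, random-order and offline optima are all different. For matroids, in contrast, the last two coincide [9].

The offline scheme can be implemented in polynomial time with an additive loss of $\varepsilon$ (Section 6). The random-order scheme uses an optimal dynamic program, and we make no claim about its running time.

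### Method

Yoshinaga and Kawase [13] study a different problem, in which the order is adversarial and sizes are revealed only after insertion. They run an imaginary next-fit process that starts a fresh knapsack after each overflow, and they pay one unit for each knapsack started.

We also pack all items by a next-fit process, but we pay less for a restart. Offline, a renewal inequality shows that valuable bins cannot be concentrated on too few outcomes. In random order, a bin started late is charged the value of a suitably shortened online problem. Both arguments rest on one estimate for the restarts, Proposition 4.

## 2. Reduction to values, and the packing process

Give each type a value, and let $w_i\ge0$ be the resulting random value of agent $i$. Put $W=\sum_i\mathbb E[w_i]$. We use the following standard duality [3, 9].

**Lemma 3.** In either model, an instance has a $c$-selectable scheme if and only if, for every assignment of nonnegative values, some policy collects expected value at least $cW$.

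*Proof.* Associate with a policy the vector of probabilities $\Pr[i\text{ has type }a\text{ and is accepted}]$. These vectors form a polytope $C$, since there are finitely many deterministic policies. Let $p$ be the vector of type probabilities. A $c$-selectable scheme exists exactly when $cp$ is dominated by a point of $C$. By separation, this holds exactly when $\max_{x\in C}w\cdot x\ge c\,w\cdot p$ for all $w\ge0$. ∎

For the guarantees we may assume $\sum_i\mathbb E[s_i]=1$. Indeed, adding an agent of value zero changes neither $W$ nor the optimal value in either model.

Give the agents independent uniform arrival times $t_i\in[0,1]$, independent of their types, and write $P_v=\{i:t_i\le v\}$. Pack all items in order of arrival by Ramanan's *Smart Next Fit* rule [12]:

> Keep one open bin of capacity $1$, initially empty. If the next item fits, add it. Otherwise an *overflow* occurs. Put the item in a new bin, close the fuller of the two bins (the old one in a tie), and keep the other open.

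Every closed bin has load greater than $1/2$. A bin closed at its creation holds a single item. All other bins occupy pairwise disjoint intervals of the arrival order.

Let $K_v$ be the number of overflows up to time $v$, so that $K_1+1$ bins are used in total. Define
$$Z=\sum_i\mathbb E(2s_i-1)^+,\qquad f(v)=2v-1+e^{-2v},\qquad F(v)=Zv+(1-Z)f(v).$$
Since $(2s-1)^+\le s$ on $[0,1]$, we have $0\le Z\le1$. Hence $F$ is increasing, $F(0)=0$, and $F(1)\le1+e^{-2}$.

**Proposition 4.** For $P\subseteq[n]$ and $v\in[0,1]$, let $h_v(P)\ge0$ be continuously differentiable and nonincreasing in $v$, and nonincreasing in $P$ under inclusion. Let $H(v)=\mathbb E\,h_v(P_v)$. Then
$$\mathbb E\int_0^1h_v(P_v)\,dK_v\le\int_0^1H(v)F'(v)\,dv .$$
In particular, $\mathbb E K_1\le1+e^{-2}$.

The left-hand integral is the sum of $h_v(P_v)$ over the overflow times $v$. At such a time, $P_v$ includes the agent causing the overflow. We prove the proposition in Section 5.

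## 3. The offline model

The following lemma adapts the renewal bound of Marshall and Proschan [11] for "new better than used" distributions.

**Lemma 5.** Let $X_1,\dots,X_n$ be independent. For each nonempty interval $I\subseteq[n]$, let $A_I$ be an event determined by $(X_i)_{i\in I}$, with $A_I\subseteq A_J$ whenever $I\subseteq J$. Let $N$ be the largest number of disjoint intervals whose events occur. Then
$$\mathbb EN\le-\ln\Pr[A_{[n]}^c].$$

*Proof.* Assume the right side is finite, and set $A_\varnothing=\varnothing$. Let $\varphi(b)=-\ln\Pr[A_{(0,b]}^c]$. This function is nondecreasing, and $\varphi(0)=0$.

Put $\kappa_0=0$. Let $\kappa_{k+1}$ be the least $b>\kappa_k$ such that $A_{(\kappa_k,b]}$ occurs, or $\infty$ if there is none. This greedy choice is optimal, so $N=\#\{k\ge1:\kappa_k\le n\}$.

Condition on $\kappa_k=a\le n$. This does not affect $X_{a+1},\dots,X_n$. Thus $r(b):=\Pr[A_{(a,b]}^c]$ is the conditional probability that $\kappa_{k+1}>b$. Monotonicity and independence give
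$$\Pr[A_{(0,b]}^c]\le\Pr[A_{(0,a]}^c]\,r(b),$$
so $\varphi(b)-\varphi(a)\ge-\ln r(b)$. Using $x\ln(x/y)\ge x-y$, we obtain
$$
\begin{aligned}
\mathbb E[\varphi(\kappa_{k+1}\wedge n)-\varphi(a)\mid\kappa_k=a]
&\ge\sum_{b=a+1}^n r(b-1)\ln\frac{r(b-1)}{r(b)}\\
&\ge1-r(n)=\Pr[\kappa_{k+1}\le n\mid\kappa_k=a].
\end{aligned}
$$
Average over $a$ and sum over $k$. The left side telescopes to at most $\varphi(n)$, and the right side sums to $\mathbb EN$. ∎

### Proof of Theorem 1

Fix the values, and let $\mathrm{OPT}$ be the largest value of a feasible set of realized items. Fix $x>0$. Put $p=\Pr[\mathrm{OPT}>x]$, and let $N_x$ be the number of bins with total value greater than $x$. We bound $\mathbb EN_x$ in two ways.

**First bound.** Every bin is feasible, so $N_x\le\mathbf 1[\mathrm{OPT}>x]+K_1$. By Proposition 4,
$$\mathbb EN_x\le p+1+e^{-2}.\tag{1}$$

**Second bound.** We claim that
$$\mathbb EN_x\le-\ln(1-p).\tag{2}$$
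Assume $p<1$, and condition on the arrival order, which does not affect $p$. Call item $i$ *heavy* if $w_i>x$ and *light* otherwise. Let $\pi_i$ be the probability that it is heavy.

For an interval $I$ of the order, let $A_I$ be the event that some feasible set of light items in $I$ has value greater than $x$. A bin counted by $N_x$ that has no heavy item contains at least two items. Such bins therefore occupy disjoint intervals $I$, on each of which $A_I$ occurs. By Lemma 5,
$$\mathbb EN_x\le\sum_i\pi_i-\ln\Pr[A_{[n]}^c]\le-\ln\Big(\Pr[A_{[n]}^c]\prod_i(1-\pi_i)\Big).$$

On the other hand,
$$1-p=\Pr[A_{[n]}^c\mid\text{all items are light}]\prod_i(1-\pi_i)\le\Pr[A_{[n]}^c]\prod_i(1-\pi_i).$$
To see the last inequality, redraw each heavy item conditioned on being light. This produces the conditional distribution and only adds light items. This proves (2).

**Combining the bounds.** If $p\le1-e^{-2}$, convexity gives $-\ln(1-p)\le 2p/(1-e^{-2})$. If $p\ge1-e^{-2}$, then $p+1+e^{-2}\le2p/(1-e^{-2})$. In both cases $p\ge c_{\rm off}\,\mathbb EN_x$. Every item lies in exactly one bin, so
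$$\mathbb E\,\mathrm{OPT}=\int_0^\infty\Pr[\mathrm{OPT}>x]\,dx\ge c_{\rm off}\int_0^\infty\mathbb EN_x\,dx=c_{\rm off}W.$$
Lemma 3 now gives the scheme.

**Tightness** [8]. Let each of $n\ge2$ agents have size $1/2+1/n$ and value $1$ with probability $2/(n+2)$, and size and value $0$ otherwise. At most one nonzero item fits. As $n\to\infty$, we have $W\to2$ and $\mathbb E\,\mathrm{OPT}\to1-e^{-2}$. ∎

## 4. The random-order model

Put $R=e/(e-1)$. Then $c_{\rm ro}=1/(1+R)$ and $R>1+e^{-2}\ge F(1)$.

### 4.1 A change of time

Define
$$\theta(v)=\int_0^v\frac{du}{R-F(u)}.$$

**Lemma 6.** The function $q(v)=\theta(v)/v$, with $q(0)=1/R$, is smooth and nondecreasing on $[0,1]$, and $0\le q\le1$.

*Proof.* We have $q(v)=\int_0^1\theta'(vu)\,du$, and $\theta'$ is smooth, positive and increasing. It remains to show $\theta(1)\le1$. Convexity of $x\mapsto1/(R-x)$ gives
$$\theta(1)\le Z\int_0^1\frac{dv}{R-v}+(1-Z)\int_0^1\frac{dv}{R-f(v)}.$$
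The first integral equals $\ln\frac R{R-1}=1$.

The second integrand is convex, so the trapezoid rule bounds its integral from above. Its values at $v=0,\frac18,\dots,1$ are at most
$$0.633,\ 0.644,\ 0.678,\ 0.736,\ 0.824,\ 0.957,\ 1.165,\ 1.520,\ 2.239 .$$
The second integral is therefore at most $0.995$. ∎

### 4.2 The guarantee in Theorem 2

Fix the values. Let $V(Q,r)$ be the optimal expected online value when the agents of $Q$ arrive in random order and the capacity is $r$. It is nondecreasing in $Q$, because extra agents can be rejected. Write $V(Q)=V(Q,1)$. By Lemma 3, it suffices to prove
$$W\le(1+R)\,V([n]).$$

For $i\notin Q$ define
$$u_i(Q)=\mathbb E\big(w_i+V(Q,1-s_i)-V(Q)\big)^+ .$$
Conditioning on the first arrival gives the Bellman equation
$$\sum_{i\in Q}\big(V(Q)-V(Q\setminus i)\big)=\sum_{i\in Q}u_i(Q\setminus i).$$

Let $Q_t$ contain each agent independently with probability $1-t$, and put $U(t)=\mathbb EV(Q_t)$. Differentiating this polynomial and applying the Bellman equation gives, for $t<1$,
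$$-U'(t)=\frac1{1-t}\,\mathbb E\sum_{i\in Q_t}\big(V(Q_t)-V(Q_t\setminus i)\big)=\sum_i\mathbb E\,u_i(Q_t\setminus i).\tag{3}$$

For $P\subseteq[n]$ define
$$h_v(P)=\mathbb E\,V([n]\setminus S),$$
where $S\subseteq P$ contains each element of $P$ independently with probability $q(v)$. By Lemma 6, $h$ satisfies the hypotheses of Proposition 4. Since $vq(v)=\theta(v)$, its mean is
$$H(v)=U(\theta(v)).$$

Now $W$ is the expected total value of all bins. An online policy can simulate the packing and accept exactly the items of the initial bin. That bin therefore has expected value at most $V([n])=H(0)$.

Suppose agent $i$ causes an overflow at time $v$, and condition on all arrivals and types seen so far. The remaining agents arrive in uniformly random order with fresh types. Those that join the new bin are selected by an online rule. So the conditional expected value of this bin is at most
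$$w_i+V([n]\setminus P_v,\,1-s_i).$$

Using fresh randomness, let $S$ contain each element of $P_v\setminus i$ independently with probability $q(v)$. Put $Q=[n]\setminus(S\cup\{i\})$. Then $Q\supseteq[n]\setminus P_v$, so the last expression is at most
$$\big(w_i+V(Q,1-s_i)-V(Q)\big)^++V(Q).\tag{4}$$
We sum the two terms of (4) over all overflows.

*First term.* It is nonnegative, so we may sum it over all arrivals instead. Given only $t_i=v$, the set $Q$ has the law of $Q_{\theta(v)}\setminus i$ and is independent of the type of $i$. By (3), the expected sum is at most
$$\int_0^1-U'(\theta(v))\,dv=\int_0^1-H'(v)\,(R-F(v))\,dv .$$

*Second term.* Its average over $S$ is at most $h_v(P_v)$, because $Q$ always omits $i$, whereas the set defining $h_v(P_v)$ omits $i$ only with probability $q(v)$. By Proposition 4, its expected sum over the overflows is at most $\int_0^1HF'\,dv$.

Altogether,
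$$
\begin{aligned}
W&\le H(0)-\int_0^1\big((R-F)H\big)'\,dv\\
&=(1+R)H(0)-(R-F(1))H(1)\ \le\ (1+R)\,V([n]).
\end{aligned}
$$
This proves the guarantee. ∎

### 4.3 Tightness in Theorem 2

Let $a=1-1/e$. The instance has $2n$ agents.

- Each of $n$ *large* agents is active with probability $x=(1-1/n)/n$. It then has size $1$ and value $1$. Otherwise it has size and value $0$.
- Each of $n$ *tiny* agents always has size $1/n^2$ and value $a/n$.

The total expected size is $1$, and $W\to1+a$.

Reveal the order, and consider an optimal deterministic policy for that order. No feasible set has value above $1$. We may therefore assume that the policy accepts an active large agent whenever the knapsack is empty.

Follow the run in which no large agent is active. Suppose that $j$ large agents and $k$ tiny agents precede the first accepted tiny agent. If none is accepted, set $j=k=n$. The expected value of the policy is at most
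$$1-(1-x)^j+(1-x)^j\,a\,(1-k/n).$$

For a uniformly random order, the maximum of $|j-k|/n$ over all prefixes tends to $0$ in probability, by the Glivenko–Cantelli theorem applied to the arrival times. The optimal expected value is therefore at most $\max_{0\le t\le1}\psi(t)+o(1)$, where
$$\psi(t)=1-e^{-t}+ae^{-t}(1-t).$$

The derivative $\psi'(t)=e^{-t}(1-a(2-t))$ changes sign once, from negative to positive. So the maximum is $\psi(0)=\psi(1)=a$. By Lemma 3, no constant above $a/(1+a)=(e-1)/(2e-1)$ is achievable. ∎

## 5. Proof of Proposition 4

Call a size $s$ *big* if $s>1/2$ and *small* otherwise. Define
$$y(s)=2s\,\mathbf 1[s\le\tfrac12],\qquad\rho(s)=2(1-s)\,\mathbf 1[s>\tfrac12].$$
Put $\mu_i=\mathbb E\,y(s_i)$, $\lambda_i=\Pr[s_i>1/2]$ and $\Lambda_i=\mu_i+\lambda_i$. Let $\mu,\lambda,\Lambda$ be their sums over $i$. Then
$$\Lambda+Z=2,\qquad\sum_i\mathbb E\,\rho(s_i)=\lambda-Z.$$
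Write $M=\Lambda-Z=2(1-Z)$.

We first bound the number of overflows by an additive weight minus a saving. We then replace the saving by a smaller auxiliary process, whose increments have the monotonicity needed for a correlation inequality.

### 5.1 A deterministic bound

Give each big item weight $1$ and each small item weight $2s$. For a set $P$ of items, put
$$\sigma(P)=\min\Big\{1,\ \max\Big\{\sum_{i\in P}y(s_i),\ \max_{i\in P}\rho(s_i)\Big\}\Big\},$$
with $\sigma(\varnothing)=0$.

**Lemma 7.** If the items of $P$ are packed in any order, the number of overflows is at most their total weight minus $\sigma(P)$.

*Proof.* Let $D$ be the weight packed so far minus the number of overflows so far. Each overflow closes one bin, and each closed bin has weight at least $1$. So $D$ is at least the weight of the open bin.

Let $\ell$ be the load of the open bin, and put $\Phi=D-(2\ell-1)^+\le D$. The arrival of an item of size $s$ never decreases $\Phi$:

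- If it fits, $D$ grows by $\min\{2s,1\}$, and $(2\ell-1)^+$ grows by at most that much.
- If it is big and overflows, $D$ is unchanged and $\ell$ does not increase.
- If it is small and overflows, then $\ell>1/2\ge s$. The new open load is $s$, and $\Phi$ grows by $(2s-1)+(2\ell-1)>0$.

We next show that $\Phi\ge\rho(s)$ just after a big item of size $s$ arrives. If it fits, the open bin previously held only small items, so
$$\Phi\ge(1+2\ell)-(2(\ell+s)-1)=\rho(s).$$
If it overflows, the new open load $\ell'=\min\{\ell,s\}$ lies in $[1-s,s]$, and the open bin has weight at least $\min\{1,2\ell'\}$. Then $\Phi\ge\min\{2\ell',2-2\ell'\}\ge\rho(s)$. Since $\Phi$ never decreases, at the end $D\ge\max_i\rho(s_i)$.

Finally, suppose some closed bin has no big item. It was once open with load $\ell>1/2$, and at that moment $\Phi\ge2\ell-(2\ell-1)=1$. So at the end $D\ge1$. If there is no such bin, the number of overflows is at most the number of big items, so $D\ge\sum_iy(s_i)$. In both cases $D\ge\sigma(P)$. ∎

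### 5.2 An auxiliary process

For each agent $i$, generate the following *marks*. They are mutually independent and independent of the real types.

- One *small mark* occurs at a uniform time in $[0,1]$. Its value has the law of $y(s_i)$. Discard it if its value is $0$.
- *Big marks* occur as a Poisson process of rate $\lambda_i$ on $[0,1]$. Their values have the law of $\rho(s_i)$ conditioned on $s_i>1/2$.

Let $Y_v$ be the total value of the small marks up to time $v$, and let $Y_v^{(i)}$ be the same sum without the mark of agent $i$. Let $\tau$ be the time of the first big mark ($\infty$ if there is none), and let $\rho_\tau$ be its value. Define
$$g_v=\begin{cases}\min\{1,Y_v\},&v<\tau,\\ \min\{1,\max\{Y_\tau,\rho_\tau\}\},&v\ge\tau,\end{cases}\qquad G(v)=\mathbb E\,g_v.$$

The process $g$ changes only at marks. Conditioning on the time of a small mark, and using the Poisson intensity for big marks, we get $G'(v)=\sum_i\mathbb E\,d_i(v)$, where
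$$d_i(v)=\mathbf 1[\tau>v]\;\mathbb E_s\Big[\min\{y(s),(1-Y_v^{(i)})^+\}+(\rho(s)-Y_v)^+\Big].\tag{5}$$
Here $\mathbb E_s$ averages only over a fresh copy $s$ of $s_i$. Note that $0\le d_i(v)\le\Lambda_i$, and that adding marks can only decrease $d_i(v)$.

**Lemma 8.** For all $v\in[0,1]$, we have $G(v)\ge(1-Z)(1-e^{-2v})$. Equivalently, $\Lambda v-G(v)\le F(v)$.

*Proof.* Since $G(0)=0$, it suffices to prove $G'+2G\ge M$.

Let $T$ be the minimum of $\tau$ and the first time at which $Y\ge1$. On the event $T>v$, formula (5) gives
$$\sum_id_i(v)\ge\mu(1-Y_v)+(\lambda-Z)-\lambda Y_v=M-\Lambda Y_v.$$
Hence $G'(v)+2G(v)-M\ge\mathbb E\,\Xi$, where
$$\Xi=(M-\Lambda Y_v)\mathbf 1[T>v]+2g_v-M.$$

We claim that almost surely
$$\Xi\ge Z\,Y_{v\wedge T}+\big(Z-\Lambda(1-\rho_\tau)\big)\mathbf 1[T=\tau\le v].\tag{6}$$
There are three cases.

- If $T>v$, then $\Xi=(2-\Lambda)Y_v=ZY_v$.
- If $T\le v$ and $T<\tau$, then $g_v=1$ and $Y_T\le2$. So $\Xi=2Z\ge ZY_T$.
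- If $T=\tau\le v$, then $2g_v=2\max\{Y_\tau,\rho_\tau\}\ge ZY_\tau+\Lambda\rho_\tau$. Subtracting $M=\Lambda-Z$ gives (6).

Put $J=\int_0^v\Pr[T>u]\,du$. Let $T^{(i)}\ge T$ be the stopping time computed without the small mark of agent $i$. If that mark occurs at time $u\le v$, it is counted in $Y_{v\wedge T}$ exactly when $T^{(i)}\ge u$. Therefore
$$\mathbb E\,Y_{v\wedge T}=\sum_i\mu_i\int_0^v\Pr[T^{(i)}\ge u]\,du\ge\mu J.$$

Big marks arrive at rate $\lambda$, and the sum of $1-\rho$ over big marks grows at expected rate $Z$. Since they form a Poisson process, the last term of (6) has expectation
$$(Z\lambda-\Lambda Z)J=-Z\mu J.$$
Hence $\mathbb E\,\Xi\ge0$. ∎

### 5.3 Coupling the marks to the arrival times

Let $\eta_i$ be the time of the first mark of agent $i$, or $\infty$ if it has none. The expected number of its marks in a Borel set $B\subseteq[0,1]$ is
$$\big(\Pr[y(s_i)>0]+\lambda_i\big)|B|\le|B|.$$
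So on $[0,1]$ the law of $\eta_i$ has a density $\beta_i\le1$.

Set $t_i=\eta_i$ if $\eta_i\le1$. Otherwise draw $t_i$ from the density proportional to $1-\beta_i$. Then $t_i$ is uniform on $[0,1]$, and **agent $i$ has no mark before $t_i$**. We use these as the arrival times. Different agents remain independent, and the real types are independent of all times and marks.

Define
$$L_v=\sum_{i\in P_v}\Lambda_i-g_v.$$

**Lemma 9.** For every $v$, we have $\mathbb E[K_v-L_v\mid P_v]\le0$.

*Proof.* Let $v>0$ and condition on $P_v=P$. The expected weight of item $i$ is $\Lambda_i$. By Lemma 7, it suffices to show
$$\mathbb E[g_v\mid P_v=P]\le\mathbb E\,\sigma(P).$$

Fix $x\in[0,1)$. For $i\in P$ define two random variables.

- Put $\xi_i=\infty$ if $\rho(s_i)>x$, and $\xi_i=y(s_i)$ otherwise.
- Put $\xi_i'=\infty$ if agent $i$ has a big mark of value greater than $x$ by time $v$. Otherwise let $\xi_i'$ be its contribution to $Y_v$.

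For every $r\ge0$, the union bound gives
$$\Pr[\xi_i'>r\mid t_i\le v]\le\frac{v\Pr[y(s_i)>r]+v\Pr[\rho(s_i)>x]}{v}=\Pr[\xi_i>r].$$
The equality holds because a real item cannot be both small and big.

By independence across agents, $\sum_{i\in P}\xi_i'$ is conditionally stochastically dominated by $\sum_{i\in P}\xi_i$. Now $g_v>x$ implies $\sum_{i\in P}\xi_i'>x$, while $\sigma(P)>x$ is equivalent to $\sum_{i\in P}\xi_i>x$. Integrating over $x$ proves the lemma. ∎

### 5.4 Completing the proof

**Step 1: replace $K$ by $L$.** Put $X_v=K_v-L_v$. This is a bounded step process with $X_0=0$. Integration by parts gives
$$
\begin{aligned}
\int_0^1h_v(P_v)\,dX_v={}&h_1(P_1)X_1+\int_0^1X_v\,\big(-\partial_vh_v\big)(P_v)\,dv\\
&+\sum_iX_{t_i-}\big(h_{t_i}(P_{t_i}\setminus i)-h_{t_i}(P_{t_i})\big).
\end{aligned}
$$
Every factor multiplying $X$ on the right is nonnegative. By Lemma 9, the first two terms have nonpositive expectation.

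For the last term, condition on $t_i=v$ and $P_v\setminus i=P$. Agents outside $P$ contribute neither items nor marks before time $v$. So $X_{v-}$ has the same law as $X_v$ conditioned on $P_v=P$, and Lemma 9 applies again. Hence
$$\mathbb E\int_0^1h_v(P_v)\,dK_v\le\mathbb E\int_0^1h_v(P_v)\,dL_v.\tag{7}$$

**Step 2: decorrelate.** If agent $i$ arrives or has a mark at time $v$, then $i\in P_v$. At such a time $h_v(P_v)=h_v(P_v\cup\{i\})$, and the latter depends only on the other agents. The computation that gave (5) therefore also gives
$$\mathbb E\int_0^1h_v(P_v)\,dL_v=\sum_i\int_0^1\mathbb E\big[(\Lambda_i-d_i(v))\,h_v(P_v\cup\{i\})\big]\,dv.\tag{8}$$

The function
$$P\mapsto\mathbb E[\Lambda_i-d_i(v)\mid P_v\setminus i=P]$$
is nonnegative and nondecreasing. Indeed, agents are independent, an agent outside $P_v$ has no marks by time $v$, and adding marks can only decrease $d_i(v)$. The function $P\mapsto h_v(P\cup\{i\})$ is nonincreasing.

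Harris's inequality [7] states that a nondecreasing and a nonincreasing function of independent indicators are nonpositively correlated. Also $\mathbb E\,h_v(P_v\cup\{i\})\le H(v)$. So (8) is at most
$$\int_0^1\big(\Lambda-G'(v)\big)H(v)\,dv.\tag{9}$$

**Step 3: apply Lemma 8.** The function $\Delta(v)=F(v)-\Lambda v+G(v)$ is nonnegative and vanishes at $0$. The function $H$ is nonnegative and nonincreasing. Thus
$$\int_0^1H\Delta'\,dv=H(1)\Delta(1)-\int_0^1\Delta H'\,dv\ge0.$$
So (9) is at most $\int_0^1HF'\,dv$. Together with (7), this proves Proposition 4. ∎

## 6. Consequences

### Stochastic generalized assignment in random order

Suppose there are several unit knapsacks. Agent $i$ independently has type $a$ with probability $p_{ia}$. It then has value $w_{iaj}\ge0$ and size $s_{iaj}\in[0,1]$ in knapsack $j$. Agents arrive in random order and reveal their types on arrival.

The standard linear program is
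$$\max\sum_{i,a,j}p_{ia}w_{iaj}x_{iaj}\quad\text{subject to}\quad\sum_{i,a}p_{ia}s_{iaj}x_{iaj}\le1,\quad\sum_jx_{iaj}\le1,\quad x\ge0.$$
Its value is at least the expected offline optimum.

**Corollary 10.** Some online policy collects at least a fraction $(e-1)/(2e-1)$ of the value of this program. This constant is optimal, even for one knapsack.

*Proof.* Use the routing reduction described in [8, 13]. Given an optimal $x$, send agent $i$ of type $a$ to knapsack $j$ with probability $x_{iaj}$, and show it as inactive to the other knapsacks. Each knapsack sees independent agents in random order, with total expected size at most $1$. Apply Theorem 2 to each knapsack and sum the values. For optimality, the program has value $W$ on the instance of Section 4.3. ∎

### Computing the offline scheme

Let $d$ be the number of agent–type pairs of positive probability. Given a distribution $\pi$ on these pairs, give pair $(i,a)$ the value $\pi_{ia}/p_{ia}$, and run a knapsack FPTAS on the realized items. By the bound $\mathbb E\,\mathrm{OPT}\ge c_{\rm off}W$, the $\pi$-average of this policy's conditional acceptance probabilities is at least $(1-\varepsilon)c_{\rm off}$.

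Each of these probabilities can be estimated to within $\varepsilon$ by fixing the type of agent $i$ and sampling the others. Run multiplicative weights [2] on the $d$ pairs, with these estimates as losses, for $O(\varepsilon^{-2}\log 2d)$ rounds. The uniform mixture of the resulting policies is $(c_{\rm off}-O(\varepsilon))$-selectable. It is computed in randomized time polynomial in the input size and $1/\varepsilon$.

Whether $c_{\rm ro}-\varepsilon$ can also be attained in polynomial time remains open.
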